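\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Op}{O_{\mathbb{P}}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}

\begin{document}
\title{A short proof of asymptotic normality in semiparametric time-varying ARCH models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of Truquet's theorem on the $\sqrt T$ asymptotic normality of the partial regression estimator of the constant coefficients in a time-varying ARCH model. The estimation error is written exactly in terms of two local regressions, whose contribution is controlled by Burkholder's and H\"older's inequalities. No covariance inequality or expansion of mixed moments is needed. The proof covers all the bandwidths of the original statement, with only four moments for the noise and no smoothness for the kernel. The same estimates give the limit of the efficient plug-in estimator under eight moments instead of moments of every order.
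\end{abstract}

\section{Introduction}
Long series of financial returns are often poorly described by a stationary volatility model. The time-varying ARCH (tv-ARCH) processes of \citet{DR} address this by letting the coefficients of the model of \citet{Engle} drift slowly:
\begin{equation}\label{model}
X_t=\xi_t\sigma_t,\qquad \sigma_t^2=a_0(t/T)+\sum_{j=1}^p a_j(t/T)X_{t-j}^2 .
\end{equation}
The kernel estimators of the functions $a_j$ studied by \citet{DR} and \citet{Fryz} converge at nonparametric rates. If some of these functions are constant, one expects to estimate their values at the rate $\sqrt T$. A leading example has constant lag coefficients and a time-varying intercept, and is close to the multiplicative model of \citet{ER}.

The main theorem of \citet[Theorem 1]{T1} confirms this expectation for any subset of constant coefficients. The estimator is a weighted partial regression in the spirit of \citet{Rob} and \citet{Spe}, or equivalently a profile least squares estimator \citep{FH}. It is asymptotically normal whenever the bandwidth $b$ satisfies $b\sqrt T\to\infty$ and $b^2\sqrt T\to0$. The original proof expands ratios of kernel averages to second order. The resulting products are bounded through a covariance inequality and an induction on mixed moments of arbitrary order. \citet{T2} extends the method to general time-varying regressions. That result requires a Lipschitz kernel and a polynomial bandwidth whose admissible range shrinks for heavy-tailed noise, so it does not recover the full ARCH statement. \citet{ZW} reach the rate $\sqrt T$ with a different estimator, obtained by averaging.

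In this paper, we prove the theorem by a shorter route, based on three observations.
\begin{enumerate}
\item The estimation error depends on the kernel averages only through the errors of two local regressions of the same type. One proposition handles both.
\item The two bandwidth conditions together say that $T\big(b+(Tb)^{-1/2}\big)^4\to0$. Hence the fourth powers of the errors in the local design matrices have a vanishing sum, and H\"older's inequality removes everything beyond first order.
\item The first order term is a bilinear form in two weakly dependent sequences, and its variance is not needed. It splits into a diagonal and martingales, which we bound in $\mathbb L^1$ and $\mathbb L^{4/3}$ respectively. The bound is $o(\sqrt T)$ exactly when $b\sqrt T\to\infty$.
\end{enumerate}
The tools are classical. Separating a product of two estimation errors from two cross terms is the usual scheme in semiparametrics \citep{And}. The decomposition into martingale differences goes back to \citet{Gor} and \citet{McL}, and martingale approximations of quadratic forms are developed by \citet{WS} and \citet{LW}. The coupling estimates of Lemma \ref{coupling} are known in substance \citep{DR,T1}, and we reprove them. The use of fourth moments for uniform invertibility also appears in \citet{T1}. The only external results that we use are Burkholder's inequality and the martingale central limit theorem.

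Section \ref{S2} defines the model and the estimators, and Section \ref{S3} states the results. Section \ref{S4} contains three auxiliary results, from which the main theorem is deduced in Section \ref{S5}. Section \ref{S6}, which is not needed for the main theorem, treats the plug-in estimator.

\section{Semiparametric tv-ARCH processes}\label{S2}

\subsection{Model and notations}
Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d.\ and centered, with $\E\xi_1^2=1$. We set $\F_t=\sigma(\xi_s:s\le t)$ and $Z_t=\xi_t^2-1$. With the convention $a_j(u)=a_j(0)$ for $u<0$, the process $(X_t)_{t\le T}$ is the adapted solution of (\ref{model}) with bounded second moments. In particular it is stationary for $t\le0$.

The variables $1,X_{t-1}^2,\dots,X_{t-p}^2$ are divided into two vectors $M_t\in\R^m$ and $N_t\in\R^n$, with $m,n\ge1$. The coefficients of $N_t$ are assumed to be constant, so that
\[
\sigma_t^2=M_t'\alpha_t+N_t'\beta,\qquad \alpha_t=\alpha(t/T).
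\]
Given positive Lipschitz functions $\gamma_0,\dots,\gamma_p$ on $[0,1]$, we use the weights
\begin{equation}\label{weights}
W_t=\Big(\gamma_0(t/T)+\sum_{j=1}^p\gamma_j(t/T)X_{t-j}^2\Big)^{-2}.
\end{equation}
For $u\in[0,1]$, $X_t(u)$ is the stationary ARCH process with noise $\xi$ and coefficients $a_j(u)$. Replacing $t/T$ by $u$ and $X_t$ by $X_t(u)$ defines $M_t(u)$, $N_t(u)$, $W_t(u)$, $\sigma_t(u)$, and so on. Unless otherwise stated, sums and maxima in $t$ or $i$ run over $\{p+1,\dots,T\}$.

\subsection{Estimators of the constant coefficients}
For a kernel $K$ and a bandwidth $b=b_T$, let
\[
k_{t,i}=K\Big(\frac{t-i}{Tb}\Big)\Big/\sum_{l=p+1}^T K\Big(\frac{t-l}{Tb}\Big),\qquad \hat S_t=\sum_i k_{t,i}W_iM_iM_i',
\]
\[
\hat q_{1,t}=\hat S_t^{-1}\sum_i k_{t,i}W_iM_iX_i^2,\qquad \hat q_{2,t}=\hat S_t^{-1}\sum_i k_{t,i}W_iM_iN_i'.
\]
With the residuals $\hat V_t=X_t^2-M_t'\hat q_{1,t}$ and $\hat O_t=N_t-\hat q_{2,t}'M_t$, the estimator of \citet{T1} is
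\begin{equation}\label{est}
\hat\beta=\Big(\sum_t W_t\hat O_t\hat O_t'\Big)^{-1}\sum_t W_t\hat O_t\hat V_t .
\end{equation}
His plug-in estimator $\hat\beta_*$ is obtained by replacing $W_t$, in $\hat S_t$, $\hat q_{1,t}$, $\hat q_{2,t}$ and (\ref{est}), with
\[
\hat W_t^*=\frac1{\hat\sigma_t^4+\nu_T},\qquad \hat\sigma_t^2=M_t'(\hat q_{1,t}-\hat q_{2,t}\hat\beta)+N_t'\hat\beta,\qquad 0\le\nu_T=o(T^{-1/2}).
\]
The estimators are given arbitrary values when one of the inverses does not exist. The proofs show that the probability of this event tends to zero.

\section{Asymptotic results}\label{S3}
We work under the following assumptions.
\begin{description}
\item[A1.] The functions $a_j$ are Lipschitz on $[0,1]$, with $a_0>0$, $a_1,\dots,a_p\ge0$ and $c=\sup_u\sum_{j=1}^pa_j(u)<1$.
\item[A2(h).] $\E|\xi_1|^h<\infty$ and $\xi_1^2$ is not almost surely constant.
\item[A3.] There is a constant $C$ such that $|k_{t,i}|\le C(Tb)^{-1}\mathbf 1_{|t-i|\le Tb}$ for all $t,i$ and all large $T$.
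\end{description}

\begin{theo}\label{main}
Assume {\bf A1}, {\bf A2(4)}, {\bf A3}, $b\sqrt T\to\infty$ and $b^2\sqrt T\to0$. Then
\[
\sqrt T(\hat\beta-\beta)\stackrel{\mathcal D}{\longrightarrow}\mathcal N_n\big(0,\Sigma_1^{-1}\Sigma_2\Sigma_1^{-1}\big),
\]
where
\[
\Sigma_1=\int_0^1\E\big(W_1(u)O_1(u)O_1(u)'\big)du,\qquad
\Sigma_2=\V(\xi_1^2)\int_0^1\E\big(W_1(u)^2\sigma_1(u)^4O_1(u)O_1(u)'\big)du,
\]
\[
O_1(u)=N_1(u)-q_2(u)'M_1(u),\qquad q_2(u)=\big(\E\,W_1(u)M_1(u)M_1(u)'\big)^{-1}\E\,W_1(u)M_1(u)N_1(u)'.
\]
\end{theo}

\paragraph{Notes.}
\begin{enumerate}
\item Theorem \ref{main} contains Theorem 1 of \citet{T1}, where $\E|\xi_1|^{4+\delta}<\infty$ is assumed for some $\delta>0$. The fourth moment cannot be dropped, since it enters $\Sigma_2$. The condition that $\xi_1^2$ is not constant is implicit there, because otherwise $q_2(u)$ or $\Sigma_1^{-1}$ is undefined.
\item \citet{T1} takes an absolutely continuous kernel with support $[-1,1]$, and uses the bound {\bf A3} throughout his proofs. This bound holds for any continuous $K\ge0$ with support $[-1,1]$. Indeed, for large $T$, one of the two half-windows around $t$ lies in $\{p+1,\dots,T\}$, and the corresponding Riemann sum converges to a positive integral.
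\end{enumerate}

For the plug-in estimator, one more assumption is used.
\begin{description}
\item[A4.] The functions $a_0,\dots,a_p$ are all positive.
\end{description}
Under {\bf A4}, the weights $\sigma_t^{-4}$ are of the form (\ref{weights}). We write $\Sigma$ for the matrix $\Sigma_1$ associated with them.

\begin{theo}\label{plug}
Assume the conditions of Theorem \ref{main}, {\bf A2(8)} and {\bf A4}. Then
\[
\sqrt T(\hat\beta_*-\beta)\stackrel{\mathcal D}{\longrightarrow}\mathcal N_n\big(0,\V(\xi_1^2)\Sigma^{-1}\big).
\]
\end{theo}

\paragraph{Note.} Theorem 2 of \citet{T1} has the same conclusion. It assumes that $\xi_1$ has moments of every order and that $bT^{1/2-\tau}\to\infty$ for some $\tau>0$.

\section{Auxiliary results for the proofs}\label{S4}
From now on, the assumptions of Theorem \ref{main} hold and $T$ is large. Constants $C$ do not depend on $T$ or on any index. We write $\E_s=\E(\cdot\,|\F_s)$, $|\cdot|$ for the Euclidean or operator norm, and $\|\cdot\|_h$ for the $\mathbb L^h$ norm. For a random sequence $g$, we set
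\[
[g]_h=\Big(\sum_t|g_t|^h\Big)^{1/h}.
\]
A deterministic array $(\lambda_{t,i})$ is called \emph{local} if it satisfies the bound in {\bf A3}. This property is symmetric in $t$ and $i$. The rows and columns of a local array have $\ell^1$ norm $O(1)$ and $\ell^2$ norm $O((Tb)^{-1/2})$.

\subsection{Moment bounds}
We use the following form of Burkholder's inequality (\citealp{Bur}; see also \citealp{vBE} for $h\le2$). If $1<h<\infty$ and $(D_t)$ are martingale differences, then
\begin{equation}\label{burk}
\Big\|\sum_tD_t\Big\|_h^{\min(h,2)}\le C_h\sum_t\|D_t\|_h^{\min(h,2)}.
\end{equation}

\begin{Def}
Let $h\in\{2,4\}$. An adapted triangular array $(U_t)$ is an \emph{$h$-mixingale} if, for some $\rho\in(0,1)$, we have $\|\E_sU_t\|_h\le C\rho^{t-s}$ for all integers $s\le t$. For vectors and matrices, this is understood coordinatewise.
\end{Def}

An $h$-mixingale is centered and bounded in $\mathbb L^h$, so that $[U]_h=\Op(T^{1/h})$. The class is stable under sums and under multiplication by bounded deterministic sequences. It contains the martingale differences that are bounded in $\mathbb L^h$.

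\begin{lem}\label{moments}
\begin{enumerate}
\item If $U$ is an $h$-mixingale and the $\lambda_t$ are deterministic, then $\|\sum_t\lambda_tU_t\|_h\le C(\sum_t\lambda_t^2)^{1/2}$.
\item If $U$ is a $4$-mixingale, $G$ is a $2$-mixingale and $\lambda$ is a local array, then
\[
\E\Big|\sum_{t,i}\lambda_{t,i}U_tG_i\Big|\le C\big(b^{-1}+T^{1/4}b^{-1/2}\big)=o(\sqrt T).
\]
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{moments}.}
\begin{enumerate}
\item We have $U_t=\sum_{j\ge0}U_{t,j}$ in $\mathbb L^h$, where $U_{t,j}=\E_{t-j}U_t-\E_{t-j-1}U_t$ and $\|U_{t,j}\|_h\le C\rho^j$. For fixed $j$, the $U_{t,j}$ are martingale differences for the filtration $(\F_{t-j})_t$. Thus (\ref{burk}) gives
\begin{equation}\label{lin}
\Big\|\sum_t\lambda_tU_{t,j}\Big\|_h\le C\rho^j\Big(\sum_t\lambda_t^2\Big)^{1/2},
\end{equation}
and we sum over $j$.
\item Decompose $G$ in the same way, with a common $\rho$. Fix $j,l\ge0$ and split $\sum_{t,i}\lambda_{t,i}U_{t,j}G_{i,l}$ into three parts.

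There are at most $T$ terms with $t-j=i-l$. By the Cauchy--Schwarz inequality, their sum has $\mathbb L^1$ norm at most $C\rho^{j+l}b^{-1}$.

The terms with $t-j>i-l$ add up to $\sum_tU_{t,j}B_t$, where $B_t=\sum_{i<t-j+l}\lambda_{t,i}G_{i,l}$ is $\F_{t-j-1}$-measurable. This is a sum of martingale differences. By H\"older's inequality and (\ref{lin}),
\[
\|U_{t,j}B_t\|_{4/3}\le\|U_{t,j}\|_4\|B_t\|_2\le C\rho^{j+l}(Tb)^{-1/2}.
\]
By (\ref{burk}), the sum has $\mathbb L^{4/3}$ norm at most $C\rho^{j+l}T^{3/4}(Tb)^{-1/2}$.

The terms with $t-j<i-l$ are grouped according to $i$. They satisfy the same bound, with $\|G_{i,l}\|_2$ and (\ref{lin}) for $h=4$. We conclude by summing over $j$ and $l$. $\square$
\end{enumerate}

\subsection{Coupling and local stationarity}
Let $\mathcal L$ be the algebra of processes $f_t=f(t/T,X_{t-1}^2,\dots,X_{t-p}^2)$, where $f$ is a bounded Lipschitz function on $[0,1]\times\R_+^p$. We set $\bar f(u)=\E f_1(u)$.

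\begin{lem}\label{coupling}
Let $f\in\mathcal L$. Then $\bar f$ is Lipschitz, $|\E f_t-\bar f(t/T)|\le C/T$, and $f_t-\E f_t$ is a $4$-mixingale. Consequently, $T^{-1}\sum_tf_t\to\int_0^1\bar f(u)du$ in probability.
\end{lem}

\paragraph{Proof of Lemma \ref{coupling}.}
Consider nonnegative coefficients $(a_{j,t})_{t\le T}$ with $a_{0,t}\le\sup a_0$ and $\sum_{j=1}^pa_{j,t}\le c$. The recursion
\[
\Upsilon_t=\xi_t^2\Big(a_{0,t}+\sum_{j=1}^pa_{j,t}\Upsilon_{t-j}\Big)
\]
has an adapted solution with $\E\Upsilon_t\le\sup a_0/(1-c)$, namely the increasing limit of the iterates started from $0$. Take two such sets of coefficients, with adapted solutions $\Upsilon$ and $\tilde\Upsilon$ having bounded means. Put $d_t=\E|\Upsilon_t-\tilde\Upsilon_t|$ and $\eta_t=\max_j|a_{j,t}-\tilde a_{j,t}|$. Subtracting the recursions gives $d_t\le C_0\eta_t+c\max_{1\le j\le p}d_{t-j}$ for a constant $C_0$. Fix $\rho\in(0,1)$ with $\rho^p\ge c$. We claim that
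\begin{equation}\label{compare}
d_t\le\bar d_t:=C_0\sum_{l\ge0}\rho^l\eta_{t-l}.
\end{equation}
Indeed, $\bar d_t\ge C_0\eta_t+c\,\bar d_{t-j}$ for $1\le j\le p$. So the finite number $\kappa=\sup_{t\le T}(d_t-\bar d_t)$ satisfies $\kappa\le c\kappa$, whence $\kappa\le0$. In particular the solution is unique. We apply (\ref{compare}) three times.
\begin{itemize}
\item The constant coefficients $a_j(u)$ and $a_j(v)$ give $\E|X_t(u)^2-X_t(v)^2|\le C|u-v|$. Hence $\bar f$ is Lipschitz.
\item Fix $t$, and compare the true coefficients with the constants $a_j(t/T)$. Then $\eta_s\le C(t-s)/T$ for $s\le t$, so $\E|X_{t-j}^2-X_{t-j}(t/T)^2|\le C/T$ for $1\le j\le p$. Hence $|\E f_t-\bar f(t/T)|\le C/T$.
\item Fix $s\le t$, and compare the true coefficients with those obtained by setting them to zero at all times up to $s$. Then $\tilde\Upsilon$ is independent of $\F_s$, and $d_i\le C\rho^{i-s}$ for all $i\le T$. Thus $\tilde f_t=f(t/T,\tilde\Upsilon_{t-1},\dots,\tilde\Upsilon_{t-p})$ is independent of $\F_s$ and $\E|f_t-\tilde f_t|\le C\rho^{t-s}$. Since $f$ is bounded,
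\[
\|\E_sf_t-\E f_t\|_4\le2\|f_t-\tilde f_t\|_4\le C\rho^{(t-s)/4}.
\]
\end{itemize}
The last assertion follows from point 1 of Lemma \ref{moments} and the convergence of Riemann sums. $\square$

\medskip
We apply this lemma to the weighted regressors
\[
x_t=\sqrt{W_t}\,M_t,\qquad y_t=\sqrt{W_t}\,N_t .
\]
Their coordinates belong to $\mathcal L$, because the $\gamma_j$ are Lipschitz and bounded away from zero. The same is true of $\sqrt{W_t}\,\sigma_t^2=x_t'\alpha_t+y_t'\beta$.

For each $u$, the variables $1,X_0(u)^2,\dots,X_{1-p}(u)^2$ are linearly independent. Otherwise some $X_s(u)^2$ would be $\F_{s-1}$-measurable, and $\xi_s^2=X_s(u)^2/\sigma_s(u)^2$ would be constant. Hence $\E x_1(u)x_1(u)'$ and the integrand of $\Sigma_1$ are positive definite for each $u$, and $\Sigma_1$ is invertible. By Lemma \ref{coupling} and compactness, $(\E x_1(u)x_1(u)')^{-1}$ and $q_2(u)$ are Lipschitz in $u$. By the same lemma, the matrices $S_t=\E x_tx_t'$ and $q_{2,t}=S_t^{-1}\E x_ty_t'$ then satisfy
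\begin{equation}\label{determ}
|S_t^{-1}|\le C,\qquad |q_{2,t}-q_2(t/T)|\le\frac CT,\qquad |S_t-S_i|+|q_{2,t}-q_{2,i}|\le C\frac{|t-i|}T .
\end{equation}

\subsection{Local regressions}

\begin{Prop}\label{local}
Let $Y_t=x_t'\theta_t+e_t$, where $\theta_t\in\R^m$ is deterministic, $|\theta_t-\theta_i|\le C|t-i|/T$, and $xe=(x_te_t)_t$ is a $2$-mixingale. With probability tending to one, all the $\hat S_t$ are invertible. Moreover, the errors
\[
\delta_t=\hat S_t^{-1}\sum_ik_{t,i}x_iY_i-\theta_t
\]
have the following properties.
\begin{enumerate}
\item We have $[\delta]_2=\op(T^{1/4})$. If $xe$ is a $4$-mixingale, then $[\delta]_4=\op(1)$.
\item If $U$ is a real $2$-mixingale and at least one of $U$ and $xe$ is a $4$-mixingale, then $\sum_tU_t\delta_t=\op(\sqrt T)$.
\end{enumerate}
\end{Prop}

\paragraph{Proof of Proposition \ref{local}.}
Since $\sum_ik_{t,i}=1$, we have $\hat S_t=S_t+R_t$ and $\delta_t=\hat S_t^{-1}A_t$, where
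\begin{align*}
R_t&=\sum_ik_{t,i}(S_i-S_t)+\sum_ik_{t,i}(x_ix_i'-S_i),\\
A_t&=\sum_ik_{t,i}S_i(\theta_i-\theta_t)+\sum_ik_{t,i}(x_ix_i'-S_i)(\theta_i-\theta_t)+\sum_ik_{t,i}x_ie_i .
\end{align*}
In each line, the first sum is deterministic and is $O(b)$ uniformly in $t$. The coordinates of the other sums are finite sums of terms $\sum_i\lambda_{t,i}G_i$. Here $\lambda$ is local, and $G$ is a coordinate of the $4$-mixingale $xx'-S$ or, for $A_t$ only, of $xe$.

Put $r_T=b+(Tb)^{-1/2}$, so that $r_T=o(T^{-1/4})$. Point 1 of Lemma \ref{moments} gives $\|R_t\|_4\le Cr_T$, and $\|A_t\|_h\le Cr_T$ if $xe$ is an $h$-mixingale. By Markov's inequality,
\begin{align}
&[R]_4=\op(1),\qquad [A]_2=\op(T^{1/4}),\label{ra}\\
&[A]_4=\op(1)\quad\text{if $xe$ is a $4$-mixingale.}\label{a4}
\end{align}
For $U$ as in the statement, we also have
\begin{equation}\label{first}
\sum_tU_tS_t^{-1}A_t=\op(\sqrt T).
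\end{equation}
Indeed, the deterministic part of $A_t$ contributes $\Op(b\sqrt T)$, by point 1 of Lemma \ref{moments}. Each coordinate of the rest is a finite sum of forms $\sum_{t,i}\lambda_{t,i}U_tG_i$, where $\lambda$ is local and one of $U$ and $G$ is a $4$-mixingale. Point 2 of Lemma \ref{moments} applies to each of them.

The conclusion now follows from (\ref{ra})--(\ref{first}) alone. Since $\max_t|R_t|\le[R]_4=\op(1)$, (\ref{determ}) gives the invertibility and $\max_t|\hat S_t^{-1}|=\Op(1)$. This proves point 1. For point 2, the identity $\hat S_t^{-1}=S_t^{-1}-\hat S_t^{-1}R_tS_t^{-1}$ and H\"older's inequality yield
\[
\Big|\sum_tU_t(\delta_t-S_t^{-1}A_t)\Big|\le\Op(1)\,[R]_4\,\min\big([U]_4[A]_2,\ [U]_2[A]_4\big).
\]
The minimum is $\op(\sqrt T)$, through its first term if $U$ is a $4$-mixingale and through its second term if $xe$ is one. Together with (\ref{first}), this proves point 2. $\square$

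\section{Proof of Theorem \ref{main}}\label{S5}
Set $\tilde y_t=y_t-q_{2,t}'x_t$ and $\varepsilon_t=\sqrt{W_t}\,\sigma_t^2Z_t$. We have two regressions on $x_t$:
\begin{equation}\label{two}
y_t'=x_t'q_{2,t}+\tilde y_t',\qquad \sqrt{W_t}\,(X_t^2-N_t'\beta)=x_t'\alpha_t+\varepsilon_t .
\end{equation}
By Lemma \ref{coupling}, $x_t\tilde y_t'=(x_ty_t'-\E x_ty_t')-(x_tx_t'-S_t)q_{2,t}$ is a $4$-mixingale. The martingale difference $x_t\varepsilon_t$ is bounded by $C|Z_t|$, so it is a $2$-mixingale. By (\ref{determ}) and {\bf A1}, Proposition \ref{local} applies to each column of the first regression and to the second regression. The corresponding errors are
\[
\Delta_t=\hat q_{2,t}-q_{2,t},\qquad \delta_t=\hat q_{1,t}-\hat q_{2,t}\beta-\alpha_t .
\]
By definition of the residuals,
\[
\hat y_t:=\sqrt{W_t}\,\hat O_t=\tilde y_t-\Delta_t'x_t,\qquad \hat\varepsilon_t:=\sqrt{W_t}\,(\hat V_t-\hat O_t'\beta)=\varepsilon_t-x_t'\delta_t,
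\]
and (\ref{est}) becomes
\begin{equation}\label{ratio}
\sqrt T(\hat\beta-\beta)=\Big(\frac1T\sum_t\hat y_t\hat y_t'\Big)^{-1}\frac1{\sqrt T}\sum_t\hat y_t\hat\varepsilon_t .
\end{equation}

\paragraph{Removal of the estimation errors.} We have
\[
\sum_t\hat y_t\hat\varepsilon_t-\sum_t\tilde y_t\varepsilon_t=-\sum_t\Delta_t'(x_t\varepsilon_t)-\sum_t(\tilde y_tx_t')\delta_t+\sum_t\Delta_t'x_tx_t'\delta_t .
\]
The first two sums on the right are $\op(\sqrt T)$ by point 2 of Proposition \ref{local}. In the first, the $4$-mixingale $x\tilde y'$ plays the role of $xe$, and in the second it plays the role of $U$. The third sum is at most $C[\Delta]_2[\delta]_2=\op(\sqrt T)$, by point 1. Similarly, since $x_t$ and $\tilde y_t$ are bounded,
\[
\Big|\sum_t(\hat y_t\hat y_t'-\tilde y_t\tilde y_t')\Big|\le C\big(\sqrt T[\Delta]_2+[\Delta]_2^2\big)=\op(T).
\]

\paragraph{Convergence of the main terms.} By (\ref{determ}), $\tilde y_t$ is within $C/T$ of $y_t-q_2(t/T)'x_t$, whose coordinates belong to $\mathcal L$. Lemma \ref{coupling} therefore gives, in probability,
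\[
\frac1T\sum_t\tilde y_t\tilde y_t'\to\Sigma_1,\qquad
\frac1T\sum_t\E_{t-1}\big(\varepsilon_t^2\tilde y_t\tilde y_t'\big)=\frac{\V(\xi_1^2)}T\sum_tW_t\sigma_t^4\tilde y_t\tilde y_t'\to\Sigma_2 .
\]
Recall the martingale central limit theorem \citep[Corollary 3.1]{HH}. If an array of square integrable martingale differences $D_t$ satisfies $\sum_t\E_{t-1}D_t^2\to s^2$ for a constant $s^2$, and $\sum_t\E_{t-1}(D_t^2\mathbf 1_{|D_t|>\eta})\to0$ for each $\eta>0$, both in probability, then $\sum_tD_t$ converges in distribution to $\mathcal N(0,s^2)$. We take $D_t=T^{-1/2}v'\tilde y_t\varepsilon_t$ with $v\in\R^n$. The first condition holds with $s^2=v'\Sigma_2v$. As $|D_t|\le C|Z_t|/\sqrt T$, the second sum is at most $C\,\E(Z_1^2\mathbf 1_{C|Z_1|>\eta\sqrt T})$, which tends to $0$. By the Cram\'er--Wold device,
\[
\frac1{\sqrt T}\sum_t\tilde y_t\varepsilon_t\stackrel{\mathcal D}{\longrightarrow}\mathcal N_n(0,\Sigma_2).
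\]
Theorem \ref{main} follows from (\ref{ratio}) and Slutsky's lemma. $\square$

\section{Proof of Theorem \ref{plug}}\label{S6}
By {\bf A2(8)}, $g_tZ_t$ is a $4$-mixingale whenever $g_t$ is uniformly bounded and $\F_{t-1}$-measurable. We write $\hat W_t^*=(1+\omega_t)\sigma_t^{-4}$.

\paragraph{Control of the estimated weights.} We first show that, for every such $g$,
\begin{equation}\label{omega}
[\omega]_4=\op(1),\qquad\sum_tg_tZ_t\omega_t=\op(\sqrt T).
\end{equation}
In the notations of Section \ref{S5},
\[
\pi_t:=\frac{\hat\sigma_t^2}{\sigma_t^2}-1=\frac{M_t'}{\sigma_t^2}\big(\delta_t-\Delta_t(\hat\beta-\beta)\big)+\frac{(N_t-q_{2,t}'M_t)'}{\sigma_t^2}(\hat\beta-\beta).
\]
By {\bf A4}, $M_t/\sigma_t^2$ and $N_t/\sigma_t^2$ are bounded, and by Theorem \ref{main}, $\hat\beta-\beta=\Op(T^{-1/2})$. Both $x\tilde y'$ and $x\varepsilon$ are now $4$-mixingales. So Proposition \ref{local} and point 1 of Lemma \ref{moments} give (\ref{omega}) with $\pi$ in place of $\omega$. Next,
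\[
1+\omega_t=\big((1+\pi_t)^2+\nu_T\sigma_t^{-4}\big)^{-1}.
\]
On the event $\max_t|\pi_t|\le1/2$, whose probability tends to one, this gives $|\omega_t+2\pi_t|\le C(\pi_t^2+\nu_T)$. Hence
\[
[\omega+2\pi]_4\le[\omega+2\pi]_2\le C\big([\pi]_4^2+\sqrt T\nu_T\big)=\op(1).
\]
Since $[Z]_2=\Op(\sqrt T)$, (\ref{omega}) follows from the Cauchy--Schwarz inequality.

\paragraph{Reweighted local regressions.} From here on, all the notations of Sections \ref{S4} and \ref{S5} refer to the weights $W_t=\sigma_t^{-4}$. In particular $\varepsilon_t=Z_t$. The estimator $\hat\beta_*$ fits the regressions (\ref{two}) with $k_{t,i}(1+\omega_i)$ in place of $k_{t,i}$. In the proof of Proposition \ref{local}, this replaces $R_t$ and $A_t$ with
\[
R_t^*=R_t+\sum_ik_{t,i}\omega_ix_ix_i',\qquad A_t^*=A_t+\sum_ik_{t,i}\omega_ix_i\big(e_i+x_i'(\theta_i-\theta_t)\big),
\]
where $e$ is $Z$ or a coordinate of $\tilde y$. Each coordinate of $A_t^*-A_t$ or of $S_t^{-1}(A_t^*-A_t)$ is a finite sum of terms $\sum_i\lambda_{t,i}\zeta_i$, with $\lambda$ local and $|\zeta_i|\le C|\omega_i|(1+|e_i|)$. We have
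\[
[\zeta]_2\le C[\omega]_4\big[1+|e|\big]_4=\op(T^{1/4}).
\]
A local array has bounded absolute row and column sums, so it defines a bounded operator for $[\cdot]_2$ and $[\cdot]_4$, by Jensen's inequality. Therefore (\ref{ra}) holds for $R^*$ and $A^*$. If $U$ is a $4$-mixingale, (\ref{first}) also holds for $A^*$, because point 1 of Lemma \ref{moments} gives
\[
\Big|\sum_{t,i}\lambda_{t,i}U_t\zeta_i\Big|\le[\zeta]_2\Big(\sum_i\Big|\sum_t\lambda_{t,i}U_t\Big|^2\Big)^{1/2}=\op(T^{1/4})\,\Op(b^{-1/2})=\op(\sqrt T).
\]
Let $\Delta_t^*$ and $\delta_t^*$ be the errors of the reweighted regressions. The last paragraph of the proof of Proposition \ref{local} now shows that
\begin{equation}\label{star}
[\Delta^*]_2+[\delta^*]_2=\op(T^{1/4}),\qquad\Big|\sum_tU_t\Delta_t^*\Big|+\Big|\sum_tU_t\delta_t^*\Big|=\op(\sqrt T)
\end{equation}
for every real $4$-mixingale $U$.

\paragraph{Conclusion.} With $\hat y_t^*=\tilde y_t-(\Delta_t^*)'x_t$ and $\hat\varepsilon_t^*=Z_t-x_t'\delta_t^*$, we have
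\[
\sqrt T(\hat\beta_*-\beta)=\Big(\frac1T\sum_t(1+\omega_t)\hat y_t^*(\hat y_t^*)'\Big)^{-1}\frac1{\sqrt T}\sum_t(1+\omega_t)\hat y_t^*\hat\varepsilon_t^* .
\]
Without the $\omega_t$, the argument of Section \ref{S5} applies unchanged, by (\ref{star}). It gives the announced limit, since $\Sigma_1=\Sigma$ and $\Sigma_2=\V(\xi_1^2)\Sigma$ for these weights. The contribution of the $\omega_t$ to the matrix is $\op(1)$, because $\max_t|\omega_t|=\op(1)$. Finally, by H\"older's inequality,
\[
\Big|\sum_t\omega_t\hat y_t^*\hat\varepsilon_t^*\Big|\le\Big|\sum_t\tilde y_tZ_t\omega_t\Big|+C[\omega]_4\Big(T^{1/4}[\delta^*]_2+[Z]_4[\Delta^*]_2+[\Delta^*]_2[\delta^*]_2\Big),
\]
and this is $\op(\sqrt T)$ by (\ref{omega}) and (\ref{star}). $\square$

\end{document}
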